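\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\e{{\rm e}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\pd{\partial}
\def\la{\lambda}
\def\th{\theta}
\def\ga{\gamma}
\def\ka{\kappa}
\def\ze{\zeta}
\def\Om{\Omega}
\def\Si{\Sigma}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\sech{\mathop{\rm sech}\nolimits}

\begin{document}

\begin{frontmatter}

\title{Completeness of Complex Wavenumbers in Boussinesq Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a real solution of the Boussinesq equation which decays
away from finitely many straight lines in the $(x,t)$-plane, like the
distance to a power $-\alpha$ with $\alpha>1$, is a finite Hirota sum
with real and complex conjugate wavenumbers.
In particular, a solution with such uniform decay as $t\to\pm\infty$ is
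an $N$-homoclinic solution, although neither periodicity nor decay in
$x$ is assumed. The statement is false for $\alpha=1$.
\end{abstract}

\end{frontmatter}

Homoclinic solutions of soliton equations are a starting point for the
study of chaos in nearly integrable wave systems \cite{Herbst}, and for
this purpose one would like to know all of them.
Umeki \cite{Umeki} called for their classification, and obtained
$N$-homoclinic and $N$-wavepacket solutions of the Boussinesq equation
by taking conjugate pairs of wavenumbers in Hirota's formula
\cite{Hirota}. The single wavepacket, or breather, goes back to
\cite{Tajiri}; see also \cite{BZ}.
These constructions leave open whether other localized solutions exist.

Charlier and Lenells have since developed the inverse scattering
transform with solitons and wavepackets \cite{CL1} and derived the
long-time asymptotics \cite{CL2}. They assume Schwartz data, finitely
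many simple eigenvalues and generic behavior at the branch points.
Homoclinic solutions do not decay in $x$ and lie outside that theory.
The closest classification theorems concern other equations.
Liu and Wei \cite{LW} classified the multiple-end solutions of the
elliptic sine-Gordon equation. Liu, Wei and Yang \cite{LWY} proved that
algebraically decaying solutions of the Boussinesq equation with the
opposite sign of $u_{xx}$ are rational. For KdV-type equations there is
the Liouville theorem of Martel and Merle \cite{MM}.

This paper shows that the complexation of wavenumbers gives every
solution localized near finitely many lines. The idea is to pose the
scattering problem along lines of all directions in the $(x,t)$-plane.
Comparing neighboring directions shows that there is no radiation, and
the symmetry of the Lax operator controls the branch points.
Finiteness and simplicity of the eigenvalues come out as conclusions.

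We consider smooth real solutions, defined for all $X=(x,t)\in\R^2$, of
\begin{equation}
u_{tt}-u_{xx}-3(u^2)_{xx}-u_{xxxx}=0. \label{bsq}
\end{equation}
Hirota's sum is
\begin{equation}
f=\sum_{S\subset\{1,\dots,N\}}\ \prod_{j\in S}\e^{\eta_j}
\prod_{j,l\in S,\ j<l}a_{jl},\qquad
\eta_j=k_j(x+c_jt)+\eta_{0j}, \label{sum}
\end{equation}
with $k_j\neq0$ and
\begin{equation}
c_j^2=1+k_j^2,\qquad
a_{jl}=\frac{(c_j-c_l)^2+3(k_j-k_l)^2}{(c_j-c_l)^2+3(k_j+k_l)^2}.
\label{ajl}
\end{equation}
For all complex parameters with finite $a_{jl}$ it solves the bilinear
equation $(D_t^2-D_x^2-D_x^4)f\cdot f=0$ \cite{Hirota,Umeki}.
Hence, wherever $f\ne0$, the function $u=2(\ln f)_{xx}$ solves
(\ref{bsq}) and
\begin{equation}
2(\ln f)_{tt}=u+3u^2+u_{xx}. \label{ftt}
\end{equation}

The simplest complexation is one pair $\eta_2=\bar\eta_1$, with
parameters $(k,c)$ and $(\bar k,\bar c)$. Here
$a_{12}=1+3|k|^2/[(\im c)^2-3(\re k)^2]$, so the regularity criterion
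$a_{12}>1$ of \cite{Umeki} reads
\begin{equation}
(\im c)^2>3(\re k)^2. \label{reg}
\end{equation}
For $k=iK$ this means $|K|>1$ and gives the homoclinic solution.
For $k=K\e^{i\varphi}$ with $\re k\neq0$, it gives a wavepacket.
In this case we write (\ref{reg}) as $|1+k^2|>1+4\re k^2+3K^2$ and
compare squares, which yields $\cos2\varphi<-\frac12-\frac{3}{8K^2}$.
Thus the polar inequality $\cos2\varphi<-\frac34-\frac1{4K^2}$ in
\cite{Umeki} is sufficient but not necessary. The exact region is also
determined, in other variables, in \cite{CL1,Bogdan}.

We call the sum (\ref{sum}) \emph{admissible} if the $c_j$ are distinct
and there is an involution $j\mapsto j^*$ with
$\eta_{j^*}=\bar\eta_j$, such that (\ref{reg}) holds for $(k_j,c_j)$
whenever $j^*\ne j$. The $L$ fixed indices are solitons, and the others
form $M$ conjugate pairs, with $N=2M+L\ge0$. To the index $j$ we attach
the line $\ell_j=\{X:\re[k_j(x+c_jt)]=0\}$.

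\begin{theorem}\label{main}
Let $\Gamma$ be a nonempty finite union of lines through the origin,
and let $d(X)$ be the distance from $X$ to $\Gamma$. For a smooth real
solution $u$ of (\ref{bsq}) on $\R^2$, the following are equivalent.
\begin{itemize}
\item[(i)] $|u|\le C(1+d)^{-\alpha}$ for some $\alpha>1$.
\item[(ii)] $u=2(\ln f)_{xx}$, where $f$ is an admissible sum whose
lines $\ell_j$ all lie in $\Gamma$.
\item[(iii)] $|u|\le C\e^{-\delta d}$ for some $\delta>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{sharp}
There is a smooth real solution of (\ref{bsq}) with
$|u|\le C(1+|t|)^{-1}$ and $\limsup_{t\to\infty}t|u(0,t)|>0$.
Hence Theorem \ref{main} fails for $\alpha=1$.
\end{theorem}

Lines that miss the origin are also covered, since a parallel shift
changes $d$ by a bounded amount. The new statements are
(i)$\Rightarrow$(ii) and Theorem \ref{sharp}.

The proofs are organized by the cubic equation
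\begin{equation}
T(z)\equiv4z^3-3z=\la .
\end{equation}
Its roots $z,z',z''$ have sum $0$, and their squares have sum $3/2$.
They lie in $[-1,1]$ exactly when $\la\in[-1,1]$. At the branch points
$\la=\mp1$ there is a double root $\pm\frac12$ and a simple root
$\mp1$. For $\la\notin[-1,1]$ we single out the \emph{lone root}.
It is the real root if $\la$ is real. Otherwise it is the root whose
imaginary part has the sign opposite to those of the other two. Put
\begin{equation}
\th(X,z)=\frac{i}{\sqrt3}(zx-z^2t),\qquad
h(X,z)=\re\th=-\frac{\im z}{\sqrt3}(x-2t\re z).
\end{equation}
We often omit $X$. The three linear forms $h(z),h(z'),h(z'')$ add up to
zero, and $h(\bar z)=-h(z)$. If $c$ is any root, the other two are
\begin{equation}
p=-\frac c2+\frac{i\sqrt3}{2}k,\quad q=-\frac c2-\frac{i\sqrt3}{2}k,
\quad\mbox{with}\quad k^2=c^2-1, \label{pq}
\end{equation}
and
\begin{equation}
\th(q)-\th(p)=k(x+ct),\qquad 4\im p\im q=(\im c)^2-3(\re k)^2 .
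\label{diff}
\end{equation}
Thus $(k,c)$ belongs to a soliton, or satisfies (\ref{reg}), exactly
when $\la\notin[-1,1]$ and $c$ is the lone root.

By (\ref{diff}), the three forms $h$ are distinct for
$\la\notin[-1,1]$. For nonreal $\la$, the differences $h(z')-h(z)$ and
$h(z'')-h(z)$ are even linearly independent. Otherwise the three forms
would be proportional, so the roots would have a common real part.
This would be zero, contradicting $z^2+z'^2+z''^2=3/2$.

Let $V=|x/t|$ be the speed of the line $\re[k(x+ct)]=0$, where $c$ is
the lone root. For a soliton, $V=|c|$. For a pair, write
$c=\cos(\phi+i\chi)$ and $k=\pm i\sin(\phi+i\chi)$. Then (\ref{reg})
says that $\chi\ne0$ and $|\cos\phi|<\frac12$, and
$V=(|\cos\phi|^{-1}-2|\cos\phi|)\cosh\chi$. As $\la\to\pm1$ we have
$c\to\pm1$ for solitons and $c\to\mp\frac12$ for pairs. Therefore
\begin{equation}
1<V\le\infty,\qquad V\to1\quad\mbox{as }\la\to\pm1. \label{speed}
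\end{equation}

Let us first treat the explicit solutions. Suppose that the $c_j$ are
distinct lone roots, and define $p_j,q_j$ by (\ref{pq}). The values
$\la_j=T(c_j)$ are distinct, so all the $p_j$ and $q_j$ are distinct.
Moreover,
\[
a_{jl}=\frac{(p_j-p_l)(q_j-q_l)}{(p_j-q_l)(q_j-p_l)}\ne0,\infty .
\]
Expanding in principal minors and using Cauchy's determinant, we get
\begin{equation}
f=\det B,\qquad
B_{jl}=\delta_{jl}+\frac{b_j\e^{\th(q_j)-\th(p_l)}}{p_l-q_j},\qquad
b_j=(p_j-q_j)\e^{\eta_{0j}}. \label{det}
\end{equation}
If the $(k_j,c_j)$ are as in an admissible sum, then
\begin{equation}
\prod_{j,l\in S,\ j<l}a_{jl}>0\qquad\mbox{whenever }S^*=S. \label{pos}
\end{equation}
Indeed $a_{jj^*}>1$ for a pair, $a_{jl}>0$ for two solitons, and the
remaining factors occur in conjugate couples.

For solitons and wavepackets, the regularity in the next lemma also
follows from \cite{CL1}. Our proof uses the Gram form familiar from the
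KP-I equation, e.g., \cite{Lester}.

\begin{lemma}\label{suff}
An admissible sum is positive, and is bounded below by a positive
constant times the modulus of its largest term. Consequently (ii)
implies (iii).
\end{lemma}

\begin{proof}
We have $p_{j^*}=\bar q_j$ and $b_{j^*}=-\bar b_j$. With
$y_j=\e^{\th(q_j)}$ it follows that $B_{jl^*}=ib_jH_{jl}$, where
\[
H_{jl}=\frac{\delta_{jl^*}}{ib_j}+\frac{iy_j\bar y_l}{q_j-\bar q_l}
\]
is Hermitian. Divide the indices into two groups by the sign of
$\im q_j$. By (\ref{reg}) and (\ref{diff}), the two members of a pair
fall into different groups. For a soliton,
$ib_j=2\e^{\eta_{0j}}\im q_j$ has the sign of $\im q_j$.
For $\im q_j,\im q_l>0$ we have
$i/(q_j-\bar q_l)=\int_0^\infty\e^{i(q_j-\bar q_l)s}ds$, so this
diagonal block of $H$ is positive definite. Likewise the other diagonal
block is negative definite. Hence $H$ is invertible, and the real
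function $f$ has no zeros.

Far along a ray in a direction $e=(e_1,e_2)$ not on any $\ell_j$, the
dominant term of $f$ is the one with
\begin{equation}
S=S(e)\equiv\{j:\re[k_j(e_1+c_je_2)]>0\}. \label{dom}
\end{equation}
It is positive by (\ref{pos}), so $f>0$.

If the lower bound fails, it fails along a sequence of points on which
every $\e^{\eta_j}$ converges in $\C\cup\{\infty\}$. Let $S=S^*$ be the
set of indices with infinite limit, and divide $f$ by the term
belonging to $S$. All terms then remain bounded. The quotient tends to
a Hirota sum in the other indices, with $\e^{\eta_l}$ replaced by
$\lim\e^{\eta_l}\prod_{j\in S}a_{jl}$. After the indices with zero
limit are dropped, this is a value of an admissible sum.
So it is positive, which is a contradiction.

The lower bound shows that $u$ is bounded. For large $d$, the quotient
of $f$ by its dominant term is $1+O(\e^{-\delta d})$, and its
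derivatives are $O(\e^{-\delta d})$. This gives (iii).
\end{proof}

Since (iii) implies (i), it remains to prove that (i) implies (ii).
We assume (i), fix $\alpha'\in(1,\alpha)$, and put
$g=(1+d)^{-\alpha'}$. The components of $\R^2\setminus\Gamma$ are
called \emph{sectors}. A unit vector $e\notin\Gamma$ is called
\emph{free}, and $\Si(e)$ denotes its sector. For free $e$,
\begin{equation}
\sup_{X\in\R^2}\int_\R g(X+se)\,ds<\infty,\qquad
d(X+se)\ge d(X)+s\,d(e), \label{geom}
\end{equation}
where the second inequality holds for $X\in\Si(e)$ and $s\ge0$.

\begin{lemma}\label{decay}
There is a real function $v$ with $v_x=u_t$ and
$v_t=(u+3u^2+u_{xx})_x$, such that $u$, $v$ and each of their
derivatives are $O(g)$.
\end{lemma}

\begin{proof}
Write (\ref{bsq}) as
$(\pd_t-\pd_x^2)(\pd_t+\pd_x^2)u=\pd_x^2(u+3u^2)$.
Iterating the interior $L^p$ estimates for the forward and backward
heat operators, we bound each derivative of $u$ at $X$ by
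$C\sup_{|X_1-X|\le1}|u(X_1)|$. Here $C$ depends only on $\sup|u|$ and
the order of the derivative. So all derivatives of $u$ are
$O((1+d)^{-\alpha})$.

By (\ref{bsq}), $v$ exists and is unique up to a constant. Only $v$
itself remains to be estimated. Let $v_R$ be its mollification over
discs of radius $R\ge1$, and put $G=u+3u^2+u_{xx}$. Integration by
parts gives
\[
|\pd_Rv_R(X)|+|\nabla v_R(X)|\le
CR^{-3}\int_{|X_1-X|\le R}(|u|+|G|)\,dX_1 .
\]
The right side is always $O(R^{-2})$, and it is
$O(R^{-1}d^{-\alpha})$ if $R\le d/2$. By the first bound, $v_R(X)$ has
a limit as $R\to\infty$ which is independent of $X$. We normalize it to
zero. Then $v_R=O(1/R)$, and $v$ is bounded.

Now integrate the second bound along a ray in the sector of $X$,
keeping $R=d/2$. By (\ref{geom}) this gives
$v_{d/2}(X)=O(d^{-\alpha})$. Integrating in $R$ from $1$ to $d/2$, and
using $v-v_1=O(d^{-\alpha})$, we get $v=O(d^{-\alpha}\ln d)$ for large
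$d$.
\end{proof}

Next we turn to the Lax pair \cite{Zakharov,DTT}. With
$P=-i\sqrt3\,\pd_x$, it is
\begin{equation}
[4P^3-3P-9(uP+Pu)+9v]\psi=\la\psi,\qquad
i\sqrt3\,\psi_t=(P^2-3u)\psi . \label{lax}
\end{equation}
The two equations are compatible by the relations for $v$ in Lemma
\ref{decay}. For $\Psi=(\psi,P\psi,P^2\psi)^{\sf T}$ they become
\begin{equation}
\Psi_x=\frac{i}{\sqrt3}(A+Q_1)\Psi,\qquad
\Psi_t=-\frac{i}{\sqrt3}(A^2+Q_2)\Psi, \label{sys}
\end{equation}
where, with $w=-i\sqrt3\,u_x$,
\[
A=\begin{pmatrix}0&1&0\\0&0&1\\ \la/4&3/4&0\end{pmatrix},\qquad
Q_1=\frac94\begin{pmatrix}0&0&0\\0&0&0\\w-v&2u&0\end{pmatrix},
\]
\[
Q_2=-\frac34\begin{pmatrix}4u&0&0\\3v+w&-2u&0\\
-i\sqrt3(3v+w)_x&3v-w&-2u\end{pmatrix}.
\]
The perturbation in the direction $e$ is
$Q_e=\frac{i}{\sqrt3}(e_1Q_1-e_2Q_2)$. It is lower triangular,
traceless, independent of $\la$ and $O(g)$. A \emph{solution at $\la$}
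means a solution of both equations (\ref{sys}) on $\R^2$. The matrix
that transports solutions from one point to another is entire in $\la$.
The right and left eigenvectors of $A$ for the eigenvalue $z$ are
\[
r(z)=(1,z,z^2)^{\sf T},\qquad \tilde r(z)=(4z^2-3,\,4z,\,4),\qquad
\tilde r(z)r(z)=T'(z).
\]

Define the Hermitian form
\[
[\Psi,\Phi]=\bar\Phi^{\sf T}J\Psi,\qquad
J=\begin{pmatrix}-3-18u&0&4\\0&4&0\\4&0&0\end{pmatrix}.
\]
If $\Psi$ and $\Phi$ are solutions at $\la$ and $\nu$, with first
components $\psi$ and $\phi$, then
\begin{equation}
\pd_x[\Psi,\Phi]=\frac{i}{\sqrt3}(\la-\bar\nu)\psi\bar\phi .
\label{lagr}
\end{equation}
For $\nu=\bar\la$ the form is also independent of $t$. Indeed, for real
$\la$ the matrix $J(A^2+Q_2)$ is Hermitian except for the term
$9i\sqrt3\,v_x$ in its $(1,1)$ entry. The contribution of this term to
$\pd_t[\Psi,\Phi]$ is $18v_x\psi\bar\phi$, and it cancels that of
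$J_t$. The resulting matrix identity is polynomial in $\la$, so it
extends to complex $\la$.

Let $T(z)\ne\pm1$. We call $\Psi=\e^{\th(z)}m$ a \emph{$z$-solution}
if it is a solution at $T(z)$ and $m$ is bounded on $\R^2$. The
derivative of $\tilde r(z)m$ in any direction $e$ is then
$\tilde r(z)Q_em=O(g)$. By (\ref{geom}), $\tilde r(z)m$ has a limit as
$d\to\infty$ in each sector $\Si$. We write it as $T'(z)\ga_\Si(m)$,
so that
\begin{equation}
T'(z)\ga_\Si(m)=\tilde r(z)m(0)+\int_0^\infty\tilde r(z)(Q_em)(se)\,ds,
\qquad e\in\Si . \label{gam}
\end{equation}
If $z\notin[-1,1]$, the components $\tilde r(z')m$ and $\tilde r(z'')m$
tend to zero. To see this, integrate the equation for $\tilde r(z')m$
over a distance $d/2$, in a direction in which $h(z')-h(z)$ increases.
The result is $\tilde r(z')m=O(\e^{-\delta d}+g)$. Hence
\begin{equation}
m\to\ga_\Si(m)\,r(z)\quad\mbox{as }d\to\infty\mbox{ in }\Si,
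\qquad z\notin[-1,1]. \label{lim}
\end{equation}

From now on, holomorphy of $m$ in $z$ includes a bound that is uniform
in $X$ and locally uniform in $z$. Meromorphy means holomorphy after
multiplication by a scalar factor independent of $X$. We say that $z$
is \emph{minimal} for $e$ if $h(e,z)\le h(e,z')$ and
$h(e,z)\le h(e,z'')$.

\begin{lemma}\label{jost}
Let $z$ be minimal for a free $e$, with $T(z)\ne\pm1$. There is a
unique solution $\Psi_e=\e^{\th(z)}m_e$ such that $m_e(X+se)\to r(z)$
as $s\to\infty$, for one $X$ or equivalently for all $X$. It has the
following properties.
\begin{itemize}
\item[(a)] It is a $z$-solution, bounded locally uniformly in $z$.
For each $X$ it is continuous on the set of such $z$, and it is
holomorphic in the interior of this set.
\item[(b)] If $z\notin[-1,1]$, every $z$-solution $\e^{\th(z)}m$
satisfies $m=\ga_{\Si(e)}(m)\,m_e$.
\item[(c)] For fixed $X$, $\ln|m_e|\le o(|\la\mp1|^{-1/2})$ as
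$\la\to\pm1$.
\item[(d)] As $z\to\infty$, the coordinates of $m_e$ in the basis
$r(z),r(z'),r(z'')$ are $(1,0,0)+O(1/z)$, uniformly in $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $U=\frac{i}{\sqrt3}(e_1A-e_2A^2)-\th(e,z)I$. Its eigenvalues have
nonnegative real parts, and $Ur(z)=0$. For $s\ge0$, the matrix
$\e^{-sU}$ is therefore bounded by the sum of the norms of the spectral
projections of $A$. On a line in the direction $e$, the differential
equation with the stated limit is equivalent to the Volterra equation
\[
m_e(X)=r(z)-\int_0^\infty\e^{-sU}(Q_em_e)(X+se)\,ds .
\]
By (\ref{geom}) this has a unique bounded solution, and its Neumann
series has the bounds and the dependence on $z$ stated in (a).

Extend the solution from one line to a solution of (\ref{sys}) on
$\R^2$. On the segment from $X+se$ to $X_1+se$ the perturbation tends
to zero as $s\to\infty$. So the extension has the limit $r(z)$ on every
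parallel line, and it coincides with the Volterra solution there.
This proves (a). Uniqueness and (\ref{lim}) give (b).

Near $\la=\pm1$ the projections are $O(|\la\mp1|^{-1/2})$. Apply
Gronwall's inequality on a tail of the ray where
$\int g\,ds<\varepsilon$. On the remaining finite segment the transport
matrix is bounded. Since $\varepsilon$ is arbitrary, (c) follows.

For large $z$ we use the basis in (d). Since $Q_e$ is lower triangular,
its entries in this basis, and their derivatives, are $O(g)$. Since it
is also traceless, the diagonal entries are $O(g/z)$. By (\ref{diff}),
the eigenvalues of $U$ differ from each other by at least $|z|/C$.
Choose the off-diagonal matrix $Z=O(g/z)$ for which $ZU-UZ$ is the
off-diagonal part of $Q_e$. The substitution $m_e=(I+Z)\tilde m$
reduces the whole perturbation to $O(g/z)$, and the Volterra equation
for $\tilde m$ gives (d).
\end{proof}

For $-1<\la<1$ all the forms $h$ vanish, so every root is minimal for
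every $e$. These values of $\la$ correspond to the dispersive waves.
The next lemma says that their reflection coefficients are zero.

\begin{lemma}\label{norad}
For $-1<T(z)<1$, the functions $m_e(z)$ for all free $e$ agree up to
constant factors of modulus one.
\end{lemma}

\begin{proof}
The solutions $\Psi_e$ for the three roots form a basis, so every
solution at $\la$ is bounded. The solution $\Psi_e(z)$ is then
determined by the limits (\ref{gam}) in $\Si(e)$, taken for the three
roots. Hence it depends only on $\Si(e)$, and it suffices to cross one
ray of $\Gamma$. Let $e_0$ be the direction of that ray.

Put $\beta(e,z)=(e_1-2ze_2)/T'(z)$. As $\la$ approaches a point of
$(-1,1)$,
\[
h(e,z)=-\frac{\im\la}{\sqrt3}\,[\beta(e,z)+o(1)].
\]
So if $\beta(e,z)$ is strictly the largest or strictly the smallest of
the three values, then a closed half-disc centered at $z$, upper or
lower, consists of points minimal for $e$.

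The differences of the three values $\beta(e_0,\cdot)$ are constant
multiples of $\pd_\la[k(e_{01}+ce_{02})]$, by (\ref{diff}). The bracket
is a nonconstant algebraic function. Hence the three values are
distinct for all but finitely many $\la$. For such $\la$, take free $e$
and $e'$ close to $e_0$ on its two sides. For the two roots with
extreme $\beta$, the same half-disc is minimal for $e$ and for $e'$.
In its interior $\Psi_e$ and $\Psi_{e'}$ are proportional by Lemma
\ref{jost}(b), and by continuity they are proportional at its center.

Evaluating the form at infinity along $e$, we find
$[\Psi_e(z),\Psi_e(z')]=0$ and $[\Psi_e(z),\Psi_e(z)]=T'(z)\ne0$.
The same holds for $e'$. The solutions for the third root are thus
proportional as well, because they span the orthogonal complement of
the other two. The factors have modulus one, since the values $T'(z)$
are the same for $e$ and $e'$. Continuity removes the exceptional
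$\la$.
\end{proof}

We now fix a sector $\Si$ and a free $\hat e\in\Si$ with
$\hat e_1\ne\pm\hat e_2$. We write $F^\sharp(z)=\overline{F(\bar z)}$.
The use of cross products below is a standard device for third-order
operators \cite{BDT}.

\begin{lemma}\label{mero}
There is a function $m(X,z)$, meromorphic in
$\C\setminus\{\pm\frac12,\pm1\}$, such that $\Psi(z)=\e^{\th(z)}m(z)$
is a $z$-solution with $\ga_\Si(m)=1$. It has no poles in
$(-1,1)\setminus\{\pm\frac12\}$ or for large $z$, and its first
component $\mu$ tends to $1$ as $z\to\infty$. It satisfies
\begin{equation}
m(z)=\frac{4J^{-1}[m^\sharp(z')\times m^\sharp(z'')]}{z''-z'} .
\label{cross}
\end{equation}
The projection onto $\Psi(z)$ along $\Psi(z')$ and $\Psi(z'')$ is
\begin{equation}
\Pi(z)=\frac{m(z)\,m^\sharp(z)^{\sf T}J}{T'(z)},\qquad\mbox{and}\qquad
\Pi_{13}(z)=\frac{4\mu(z)\mu^\sharp(z)}{T'(z)} . \label{proj}
\end{equation}
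\end{lemma}

\begin{proof}
Every nonreal $z$ is strictly minimal for some free $e$. For nonreal
$\la$ this follows from the independence of the two differences of the
forms $h$. For real $\la$ the three forms are $h(z)$, $-h(z)$ and $0$,
with $h(z)\neq0$. We put $m=m_e/\ga_\Si(m_e)$. By Lemma \ref{jost}(b)
this does not depend on $e$.

For $-1<\la<1$ the three forms $\beta(\cdot,z)$ add up to zero, and no
two are proportional. So each of them is strictly the largest for some
free $e$, and then strictly the smallest for $-e$. Thus a small disc
about a real root $z$ consists of a half-disc minimal for $e$ and a
half-disc minimal for $-e$. On the diameter, Lemma \ref{norad} gives
$|\ga_\Si(m_{\pm e})|=1$, and both boundary values of $m$ equal
$m_{\hat e}$. By (\ref{gam}), the denominators are holomorphic inside
the half-discs and continuous up to the diameter. Hence they do not
vanish identically in either half-plane, $m$ is meromorphic in
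$\C\setminus\R$, and by Morera's theorem it is holomorphic across
$(-1,1)\setminus\{\pm\frac12\}$.

Let $\la$ be nonreal, and avoid the poles. Then
$[\Psi(z),\Psi(\bar z)]=T'(z)$ by (\ref{lim}). The constant
$[\Psi(z),\Psi(\bar z')]$ is $O(\e^{h(z)-h(z')})$ on $\R^2$, so it is
zero. This gives (\ref{proj}). Liouville's formula and (\ref{lim}) give
\begin{equation}
\det(m(z),m(z'),m(z''))=\det(r(z),r(z'),r(z''))
=\tfrac14T'(z)(z''-z'). \label{wr}
\end{equation}
Cramer's rule now yields (\ref{cross}). For real $z$ with $|z|>1$ the
other two roots are nonreal, so (\ref{cross}) continues $m$
meromorphically across these points.

Finally let $\la$ be large and nonreal. If $z$ is minimal for $\hat e$
or $-\hat e$, Lemma \ref{jost}(d) shows that the components of $m$ are
$1,z,z^2$, each multiplied by $1+O(1/z)$. Otherwise $\bar z'$ and
$\bar z''$ are minimal for these two directions. In that case
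(\ref{cross}) gives $\mu=1+O(1/z)$ and $m=O(z^2)$, since the first row
of $4J^{-1}$ is $(0,0,1)$. These bounds hold on a dense set of large
$z$, so there are no poles there.
\end{proof}

The symmetry of the Lax operator enters through the following estimate.

\begin{lemma}\label{res}
For nonreal $\la$, no nonzero solution decays exponentially at both
ends of a line $t={\rm const}$. If $\la$ also stays in a bounded set
and $c$ is the lone root, then $\|\Pi(X,c)\|\le C_X/|\im\la|$.
\end{lemma}

\begin{proof}
Let $\Phi_1$ decay as $x\to\infty$ and $\Phi_2$ as $x\to-\infty$.
By (\ref{lagr}),
\[
[\Phi_1,\Phi_1]-[\Phi_2,\Phi_2]=\frac{2\im\la}{\sqrt3}
\left(\int_x^\infty|\phi_1|^2+\int_{-\infty}^x|\phi_2|^2\right).
\]
Taking $\Phi_1=\Phi_2$ proves the first statement. By compactness, for
bounded $\la$ the bracket on the right is at least
$(|\Phi_1(X)|^2+|\Phi_2(X)|^2)/C_X$. The left side equals
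$\re[\Phi_1+\Phi_2,\Phi_1-\Phi_2]$. Therefore, at the point $X$,
\[
|\Phi_1|+|\Phi_2|\le C_X|\Phi_1+\Phi_2|/|\im\la| .
\]
The solution $\Psi(c)$ decays at one end, and the solutions for the
other two roots decay at the other end. So this is the required bound.
\end{proof}

\begin{lemma}\label{poles}
Suppose that $m$ has a pole at a root of $T(z)=\la_0\notin[-1,1]$.
Let $c$ be the lone root. Then the other two roots can be named $p$ and
$q$ in such a way that the following hold.
\begin{itemize}
\item[(a)] The line $h(p)=h(q)$ lies in $\Gamma$, and $h(q)<h(p)$ in
$\Si$.
\item[(b)] The function $m$ is regular at $c$ and $q$. It has a simple
pole at $p$, and ${\rm Res}_{z=p}\Psi=b\,\Psi(q)$ with a constant
$b\neq0$.
\end{itemize}
Moreover, the poles of $m$ do not accumulate at $\pm\frac12$ or $\pm1$.
\end{lemma}

\begin{proof}
Denote the roots by $z_0=c$ and $z_\pm$, continued holomorphically in
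$\la$ near $\la_0$. Let $n_0,n_\pm\ge0$ be the orders of the poles of
$m$ at them. For $j=0,+,-$ put
\[
\Phi_j(\la)=(\la-\la_0)^{n_j}\Psi(z_j)=\e^{\th_j}m_j,\qquad
\th_j=\th(z_j),\quad h_j=h(z_j).
\]
The $m_j$ are holomorphic, and $\Phi_j(\la_0)$ is a nonzero
$z_j$-solution. By (\ref{wr}), $\det(\Phi_0,\Phi_+,\Phi_-)$ vanishes at
$\la_0$ to the exact order $n=n_0+n_++n_-\ge1$. We first show that
\begin{equation}
\Phi_+=b_0\Phi_-\quad\mbox{at }\la_0,\qquad b_0\ne0. \label{par}
\end{equation}
For nonreal $\la_0$, a linear relation with a nonzero coefficient of
$\Phi_0$ would make $\Phi_0$ decay at both ends in $x$. So (\ref{par})
follows from Lemma \ref{res}.

Let $\la_0$ be real. For nonreal $\la$ near $\la_0$, the lone root is
$z_+$ on one side of the real axis and $z_-$ on the other. By Lemma
\ref{res}, $\Pi(z_+)$ and $\Pi(z_-)$ have at most simple poles at
$\la_0$. So has $\Pi(z_0)=I-\Pi(z_+)-\Pi(z_-)$. By (\ref{proj}), its
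$(1,3)$ entry has a pole of order $2n_0$ for suitable $X$, and
therefore $n_0=0$. At $\la_0$ we then have $[\Phi_0,\Phi_0]=T'(c)\ne0$.
Also $[\Phi_\pm,\Phi_0]=0$, since these constants are $O(\e^{h_\pm})$.
Thus $\Phi_0$ is not in the span of $\Phi_\pm$, and (\ref{par})
follows. In addition,
\[
\Pi(z_+)=\Phi_+(\Phi_-\times\Phi_0)^{\sf T}/\det(\Phi_+,\Phi_-,\Phi_0)
\]
has a pole of exact order $n$. Hence $n=1$ in the real case.

In both cases, (\ref{par}) gives $m_+=O(\e^{h_--h_+})$ at $\la_0$.
Let $\ell$ be the line $h_+=h_-$, and choose a unit vector $e_0$ on it
with $h_\pm(e_0)\le h_0(e_0)$. Suppose that $e_0$ is free. Since $z_+$
is minimal for $e_0$, Lemma \ref{jost}(b) gives
$\ga_{\Si(e_0)}(m_+)\ne0$. But $\Si(e_0)$ contains rays on which
$h_-<h_+$, and $m_+$ tends to zero along them. This contradiction shows
that $\ell\subset\Gamma$.

Next we exclude $n\ge2$ for nonreal $\la_0$. The quotient
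$(\Phi_+-b_0\Phi_-)/(\la-\la_0)$ is a solution at $\la$, holomorphic in
$\la$. If $n\ge2$, its value at $\la_0$ lies in the span of $\Phi_0$
and $\Phi_-$. It decays at the same end in $x$ as $\Phi_-$, so by Lemma
\ref{res} it equals $b_1\Phi_-$ for a constant $b_1$. Written out, this
is
\[
[\pd_\la(\th_+-\th_-)-b_1/b_0]\,m_+
=-\pd_\la m_++b_0\e^{\th_--\th_+}\pd_\la m_- .
\]
The right side is bounded on each line parallel to $\ell$. By
(\ref{diff}),
\[
\pd_\la(\th_+-\th_-)=\pm\frac{cx+(2c^2-1)t}{k\,T'(c)} .
\]
This form has no nonzero real null vector, because $2c-1/c$ is nonreal
for nonreal $c$. Hence $m_+(X+se_0)\to0$ as $s\to\infty$, for every
$X$.

On the other hand, $h_\pm(e_0)<h_0(e_0)$ because the two differences
are independent. So $z_+$ is minimal for all $e$ close to $e_0$ on one
side. By Lemma \ref{jost}(b) and (\ref{lim}), $m_+$ has a nonzero limit
as $d\to\infty$ in the sector on that side. If $X$ lies in this sector,
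then so does $X+se_0$, and $d(X+se_0)\ge d(X)$. Taking $d(X)$ large
gives a contradiction. Thus $n=1$.

Since $\ell\subset\Gamma$, the form $h_+-h_-$ has one sign in $\Si$.
Name the two roots $p$ and $q$ as in (a). By (\ref{par}), the function
$m_j$ belonging to $p$ has $\ga_\Si(m_j)=0$ at $\la_0$. It is therefore
different from $m(p)$, which has $\ga_\Si=1$ when it is finite.
So the single pole is at $p$, and (\ref{par}) is the residue relation.

The lines of $\Gamma$ have only finitely many speeds. By (a) and
(\ref{speed}), there are no poles with $\la_0$ close to $\pm1$.
\end{proof}

The four points $\pm\frac12,\pm1$ require a separate argument. We use
the following Phragm\'en--Lindel\"of theorem \cite[Ch.~6]{Boas}.
If $F$ is holomorphic and of exponential type in a closed half-plane,
is bounded on its boundary, and satisfies $\ln|F(\xi)|\le o(|\xi|)$
along a ray normal to the boundary, then $F$ is bounded.

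\begin{lemma}\label{branch}
The singularities of $m$ at $\pm\frac12$ and $\pm1$ are removable.
\end{lemma}

\begin{proof}
Consider $z=\frac12$, and introduce the local coordinate $\ze$ by
$\la+1=\ze^2$, with $\ze>0$ for $z>\frac12$. The root $z'$ corresponds
to $-\ze$, and $z''$ is close to $-1$. We have
$\im z'=-(1+o(1))\im z$ and $\im z''=o(\im z)$, and $\im z''$ has the
sign of $\im\la$. For nonreal $\la$ it follows that $z$ is the lone
root when $\re\ze<0$. Since $\hat e_1\ne\hat e_2$, it also follows that
one half-disc about $\frac12$ is minimal for $\hat e$ and the other for
$-\hat e$.

In the first half-disc, $m=m_{\hat e}$. In the second,
$m=m_{-\hat e}/\ga$, where
\[
\ga=\ga_\Si(m_{-\hat e})
=[\Psi_{-\hat e}(z),\Psi_{\hat e}(\bar z)]/T'(z).
\]
By Lemma \ref{poles}, $\ga$ has no zeros near $\frac12$. So $\ln|\ga|$
is harmonic in a small half-disc. It vanishes on the punctured diameter
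by Lemma \ref{norad}, and it is at most $C/R$ by Lemma \ref{jost}(c),
where $z-\frac12=R\e^{\pm i\phi}$ and $0\le\phi\le\pi$. Expand
\[
\ln|\ga|=\sum_{n\ge1}(A_nR^{-n}+A_n'R^n)\sin n\phi .
\]
Integrating the upper bound against the nonnegative functions
$n\sin\phi\pm\sin n\phi$ shows that $A_n=0$ for $n\ge2$. Hence
$\ln|\ga|\ge-C/R$ as well. For fixed $X$ we conclude that
$\ln|m|\le C/|\ze|$ in a punctured disc. On the real axis,
$\ln|m|\le o(1/|\ze|)$ by Lemma \ref{jost}(c). The same two bounds hold
for $\Pi(z)$.

Let $F(\xi)$, with $\xi=1/\ze$, be the singular part of the Laurent
series of an entry of $\Pi(z)$. It is entire and of exponential type,
and $\ln|F|\le o(|\xi|)$ on the real axis. On the line $\re\xi=-1$ we
have $\re\ze<0$ and $|\im\la|=2|\im\xi|/|\xi|^4$. So Lemma \ref{res}
gives $F=O(|\xi|^3)$ there. Apply the Phragm\'en--Lindel\"of theorem to
$F/(\xi+2)^3$ on the right of this line, and to $F/\xi^3$ on the left.
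It follows that $F$ is a polynomial.

Thus $\Pi(z)$ is meromorphic at $\ze=0$. Lemma \ref{res}, used on the
ray $\arg\ze=3\pi/4$, shows that its pole has order at most two. Since
$T'(\frac12)=0$, the function $\mu\mu^\sharp$ has at most a simple
pole, by (\ref{proj}). It is nonnegative on the real axis on both sides
of $\ze=0$. Hence $\mu\mu^\sharp$ is regular, for every $X$.

It remains to separate the two factors. Fix a small circle
$|\ze|={\rm const}$. By (\ref{lim}) and Vitali's theorem, $\mu\to1$
uniformly on it as $d(X)\to\infty$ in $\Si$. For $X\in\Si$ with large
$d$, the functions $\mu$ and $\mu\mu^\sharp$ thus have winding number
zero on the circle. Then $\mu\mu^\sharp$ has no zeros inside, and
$\ln\mu$ is single-valued in the punctured disc, with real part at most
$C/|\ze|$. Consequently
\[
\ln\mu=\sigma(X)/\ze+\mbox{(holomorphic)},\qquad
\sigma(X)=\frac1{2\pi i}\oint\ln\mu\,d\ze\to0
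\]
as $d(X)\to\infty$ in $\Si$.

The vector $m/\mu$ is the third column of $\Pi$ divided by $\Pi_{13}$.
So $\e^{-\sigma(X)/\ze}m(X,z)$ is meromorphic at $\ze=0$. The transport
matrix is entire in $\la$, and hence $\e^{-\sigma(X)/\ze}m(X_1,z)$ is
meromorphic there for every $X_1\in\R^2$. This forces $\sigma$ to be
independent of $X$, and so $\sigma=0$. Thus $\mu(X_1,z)$ is
meromorphic. It is regular because $|\mu|^2$ is bounded on the real
axis. The other components of $m$ are $(P+z)\mu$ and $(P+z)^2\mu$, and
they are regular too.

The point $-\frac12$ is treated in the same way, using
$\hat e_1\ne-\hat e_2$. Finally, (\ref{cross}) shows that $m$ is
bounded near $\pm1$, since its numerator vanishes when $z'=z''$.
\end{proof}

We can now complete the proof of Theorem \ref{main}. By Lemmas
\ref{mero}, \ref{poles} and \ref{branch}, $\mu$ is a rational function,
\begin{equation}
\mu(X,z)=1+\sum_{j=1}^N\frac{\rho_j(X)}{z-p_j}. \label{rat}
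\end{equation}
The values $\la_j=T(p_j)$ are distinct. Let $c_j,q_j,b_j$ be given by
Lemma \ref{poles}, and define $k_j$ by (\ref{pq}). Since $q_j$ is not a
pole, the residue relations read
\[
\sum_lB_{jl}\,\e^{\th(p_l)}\rho_l=b_j\e^{\th(q_j)},
\]
with the matrix $B$ of (\ref{det}). Its determinant $f$ is a Hirota sum
with $\e^{\eta_{0j}}=b_j/(p_j-q_j)$. By Lemma \ref{poles}(a), the lines
$\ell_j$ lie in $\Gamma$, and $f\to1$ as $d\to\infty$ in $\Si$.

We have $\pd_xB_{jl}=-\frac{i}{\sqrt3}b_j\e^{\th(q_j)}\e^{-\th(p_l)}$,
and hence $f_x/f=-\frac{i}{\sqrt3}\sum_l\rho_l$ wherever $f\ne0$.
Substituting (\ref{rat}) into the second equation of (\ref{lax}) and
letting $z\to\infty$ gives
\[
u=-\frac{2i}{\sqrt3}\,\pd_x\sum_l\rho_l=2(\ln f)_{xx}.
\]
The function $f$ has no zeros. Indeed, suppose that $f(x_0,t_0)=0$.
If $f(\cdot,t_0)\not\equiv0$, then $u$ has a double pole in $x$.
Otherwise $f(x,\cdot)$ has an isolated zero at $t_0$ for some $x$, and
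the right side of (\ref{ftt}) has a double pole in $t$. Both contradict
the smoothness of $u$.

It remains to show that $f$ is admissible. The $c_j$ are distinct lone
roots, so (\ref{reg}) holds whenever $\la_j$ is nonreal. The $(1,3)$
entry of $\Pi(z)+\Pi(z')+\Pi(z'')=I$ is
\begin{equation}
\sum_{T(z)=\la}\frac{\psi(z)\psi^\sharp(z)}{T'(z)}=0,\qquad
\psi=\e^{\th}\mu . \label{bil}
\end{equation}
Since $h(\bar z)=-h(z)$, Lemma \ref{poles} shows that the only possible
pole of $\psi$ over $\bar\la_j$ is at $\bar q_j$. Write its residue as
$b'\psi(\bar p_j)$, with $b'=0$ if there is no pole. The residue of
(\ref{bil}) at $\la_j$ is
$(b_j+\overline{b'})\,\psi(q_j)\psi^\sharp(p_j)$, so $b'=-\bar b_j\ne0$.
Thus there is an index $j^*$ with
\[
p_{j^*}=\bar q_j,\qquad q_{j^*}=\bar p_j,\qquad b_{j^*}=-\bar b_j .
\]
This means that $\e^{\eta_{j^*}}=\overline{\e^{\eta_j}}$. We have
$j^*=j$ exactly when $\la_j$ is real.

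Hence $f$ is real, and it is positive because $f\to1$ in $\Si$.
By (\ref{pos}), the sign of the dominant term (\ref{dom}) is the
product of the signs of $\e^{\eta_{0j}}$ over the solitons in $S(e)$.
The set $S(e)$ is empty for $e\in\Si$. When $e$ is turned through the
angle $\pi$, every index enters it. The solitons enter one at a time,
since their $c_j$ are distinct. So $\e^{\eta_{0j}}>0$ for every
soliton, and $\eta_{0j}$ can be chosen real. This proves Theorem
\ref{main}. \qed

\medskip

To prove Theorem \ref{sharp}, we superpose infinitely many homoclinic
pairs whose wavenumbers approach the threshold $K=1$ of instability.
Start from $f_0=1$. Given $f_n$, add a pair $l,l^*$ with
\[
k_l=iK,\qquad c_l=-i\ka,\qquad K=\sqrt{1+\ka^2},\qquad
\e^{\eta_l}=a^{-1/2}\e^{iKx+\Om t},
\]
where $\Om=K\ka$ and $a=a_{ll^*}=1+3K^2/\ka^2$. For small $\ka>0$ the
new sum $f_{n+1}$ is admissible. Put $u_n=2(\ln f_n)_{xx}$. In the
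following estimates, $\delta>0$ and the constants in $O_n$ may depend
on $f_n$, but not on $\ka$.

Let $F_1f_n$ and $F_2f_n$ be the sums obtained from $f_n$ by
multiplying each $\e^{\eta_j}$ by $a_{jl}$ and by $a_{jl}a_{jl^*}$,
respectively. Then
\[
f_{n+1}=(1+\e^{2\Om t})f_n\,(1+W),
\]
\[
W=\frac{\e^{2\Om t}}{1+\e^{2\Om t}}(F_2-1)
+a^{-1/2}\sech(\Om t)\,\re(\e^{iKx}F_1).
\]
By (\ref{ajl}), the $a_{jl}$ have finite positive limits as $\ka\to0$,
and both $a_{jl}a_{jl^*}$ and $a_{jl}a_{j^*l}$ are $1+O_n(\ka)$.
The dominant term of $f_n$ is $1$ as $t\to-\infty$, and it is the term
containing all indices as $t\to\infty$. Lemma \ref{suff} therefore
gives
\[
F_1=1+O_n(\ka+\e^{-\delta|t|}),\qquad F_2=1+O_n(\ka).
\]
It also shows that the first two $x$-derivatives of $F_1$ are
$O_n(\e^{-\delta|t|})$, and that those of $F_2$ are
$O_n(\ka\e^{-\delta|t|})$. Since $a^{-1/2}=\ka/\sqrt3+O(\ka^3)$, we
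obtain
\[
u_{n+1}-u_n=2[\ln(1+W)]_{xx}
=-\frac{2\ka}{\sqrt3}\sech(\Om t)\cos Kx
+O_n(\ka^2\sech\Om t+\ka\e^{-\delta|t|}).
\]
The error term is $O_n(\ka)/(1+|t|)$. We choose $\ka=\ka_n$ so small
that it is at most $2^{-n-2}/(1+|t|)$, and so that
$\ka_n\le\ka_{n-1}/2$ for $n\ge1$. Then $u_n$ converges uniformly to
\begin{equation}
u=-\frac2{\sqrt3}\sum_{n\ge0}\ka_n\sech(\Om_nt)\cos K_nx+E,\qquad
|E|\le\frac1{2(1+|t|)} . \label{inf}
\end{equation}
The $u_n$ are uniformly bounded solutions. By the interior estimates
used in Lemma \ref{decay}, their limit is a smooth solution.

As the $\ka_n$ decrease at least geometrically,
$\sum\ka_n\e^{-\ka_n|t|}\le C/(1+|t|)$. This gives the upper bound in
Theorem \ref{sharp}. At $x=0$ all terms of the series in (\ref{inf})
have the same sign. Taking $t=1/\Om_n$ and letting $n\to\infty$, we get
\[
\limsup_{t\to\infty}t|u(0,t)|\ge\frac2{\sqrt3}\sech1-\frac12>0 .
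\]
So $u$ satisfies (i) with $\Gamma=\{t=0\}$ and $\alpha=1$. It violates
(iii), and hence also (ii). \qed

\medskip

Two choices of $\Gamma$ in Theorem \ref{main} correspond to the two
kinds of complex solutions in \cite{Umeki}. For $\Gamma=\{t=0\}$, every
solution with $\sup_x|u|\le C(1+|t|)^{-\alpha}$, $\alpha>1$, has $L=0$
and wavenumbers $\pm iK_j$ with distinct $K_j>1$. It is a homoclinic
solution with finitely many pairs, and its quasi-periodicity in $x$
follows from the decay in $t$. For $\Gamma=\{x=V_0t\}$, every solution
with $|u|\le C(1+|x-V_0t|)^{-\alpha}$ is a bound state of finitely many
wavepackets and at most one soliton. By (\ref{speed}) it vanishes if
$|V_0|\le1$. In particular, there are no standing breathers and no
lumps with such decay.

We have found that the solitons, wavepackets and homoclinic solutions
given by Hirota's formula account for all real solutions of
(\ref{bsq}) that are localized near finitely many lines with an
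exponent $\alpha>1$. Infinite superpositions appear at $\alpha=1$, and
their classification is left open.

\end{document}
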